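\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[equation]{Remarks}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\RR{\mathbb{R}}
\def\k{\mathbf{k}}
\def\Ec{\mathcal{E}}
\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Kc{\mathcal{K}}
\def\Rc{\mathcal{R}}
\def\Sc{\mathcal{S}}
\def\Vc{\mathcal{V}}
\def\eps{\varepsilon}
\def\lra{\longrightarrow}
\def\ol{\overline}
\def\ul{\underline}
\def\on{\operatorname}
\def\FS{\on{FS}}
\def\OR{\on{or}}
\def\gr{\on{gr}}
\def\Perv{\on{Perv}}
\def\MS{\on{SS}}

\title{Fourier--Sato transform of hyperbolic sheaves\\ via open dual cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
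\maketitle
\addtocounter{section}{-1}
\tableofcontents

\section{Introduction}

\paragraph{A. Setup and goals.}
Let $\Hc$ be an arrangement of hyperplanes in $V=\RR^n$, and let $\Fc$ be a perverse sheaf on $\CC^n$ smooth along the complexified arrangement. Kapranov and Schechtman \cite{KS} encode $\Fc$ by a \emph{hyperbolic sheaf}. This consists of vector spaces $E_B$, one for each real face $B$, and of maps $\gamma$, $\delta$ going in opposite directions between incident faces.

The main theorem of Finkelberg, Kapranov and Schechtman \cite[Thm.~4.15]{FKS} computes such data for the Fourier--Sato transform $\Fc^\vee$. The space attached to a face $A^\vee$ of the dual arrangement has two resolutions, one built from $\gamma$ and one from $\delta$. Both involve only the faces $B$ lying in a certain \emph{small dual cone} $V(A^\vee)$. See \cite{FPS} for an application. Our goal is a short proof of this theorem, in all four of its parts.

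\paragraph{B. Pattern of the proof.}
The only earlier proof known to us is that of \cite[\S4]{FKS}. It fixes $A^\vee$ and starts from the ordinary stalks of $\Fc^\vee$, which are governed by another family of cones, the big dual cones. Passing to hyperbolic stalks gives a double complex indexed by pairs of faces of the two arrangements. This is reduced to a single complex by a study of how the big cones overlap, which is a categorified inclusion-exclusion formula. The structure maps are then followed through the reduction.

We fix $B$ instead, and treat all the $A^\vee$ together.
\begin{itemize}
\item[(1)] The Fourier--Sato transform followed by Verdier duality takes the constant sheaf on $B$ to a shift of the constant sheaf on the \emph{open} cone $\Omega_B\subset V^*$ dual to $B$.
\item[(2)] So this functor takes any cellular sheaf to a subcomplex of a constant complex of sheaves on $V^*$, in which the summand labelled by $B$ is kept over $\Omega_B$ only.
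\item[(3)] The theorem is read off from the stalks of this subcomplex, because $A^\vee\subset\Omega_B$ is equivalent to $B\subset V(A^\vee)$.
\end{itemize}
No double complex or inclusion-exclusion is needed, and the structure maps are inclusions from the start. The computation also proves that $\Fc^\vee$ is perverse, so the general theorem on perversity of Fourier transforms is not invoked.

Several ingredients are borrowed. The transform of a convex cone is classical \cite[Lemma~3.7.10]{KaSc}, and was applied to polyhedral sheaves in \cite[\S4]{FLTZ}. Dualizing a sheaf one cell at a time goes back to Shepard \cite{Sh}; see also \cite[Prop.~1.11]{KS}. Proposition~\ref{prop:formal} below consists of formal properties that are also used in \cite{FKS}, and the stalk calculation in Lemma~\ref{lem:cell} appears there as Lemma~4.14. We prove these statements here and use no result of \cite{FKS}. The outside input is the basic theory of hyperbolic stalks, recalled in \S1B, and textbook sheaf theory, recalled in \S3A.

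\paragraph{C. Structure of the paper.}
In \S1 we fix notation and state the theorem. In \S2 we carry out steps (1) and (2) for sheaves on the real space. In \S3 we deduce the theorem.

\section{Hyperbolic sheaves and the dual arrangement}

\paragraph{A. The real setup.}
We work with sheaves of vector spaces over a field $\k$ and write $\DD$ for Verdier duality. For a locally closed subset $Z$, the symbol $\ul\k_Z$ means the constant sheaf on $Z$ extended by zero.

Let $V$ be a real vector space of dimension $n$, and let $\Hc$ be a finite set of linear hyperplanes with intersection $\{0\}$. Intersections of members of $\Hc$, including $V$ itself, are called \emph{flats}. The arrangement cuts $V$ into relatively open convex cones, the \emph{faces}; the open ones are the \emph{chambers}. We write $B\leq C$ if $B\subset\ol C$.

Put $\OR_B=H_c^{\dim B}(B,\k)$ and $\OR_{V/B}=\OR_B\otimes\OR_V^*$. Orientation lines are canonically self-dual, and $\OR_{V^*}=\OR_V$. We denote by $\eps$ the incidence isomorphisms $\OR_B\to\OR_C$, for $B\leq C$ with $\dim C=\dim B+1$, as well as their transposes.

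A sheaf $\Gc$ on $V$ is \emph{cellular} if it is constant of finite rank on each face. It has stalks $\Gc_B$ and generalization maps $\gamma_{BC}:\Gc_B\to\Gc_C$ for $B\leq C$. Extension by zero from the union of the faces of dimension $\geq p$ defines a decreasing filtration of $\Gc$ with quotients
\begin{equation}\label{eq:gr}
\gr^p\Gc=\bigoplus_{\dim B=p}\Gc_B\otimes\ul\k_B .
\end{equation}
The spaces $H^p_c(V,\gr^p\Gc)$, with the connecting maps, form the usual cellular cochain complex \cite[\S1D]{KS}. Tensoring it with $\OR_V^*$ gives the complex
\[
C^\bullet(\Gc),\qquad C^p(\Gc)=\bigoplus_{\dim B=p}\Gc_B\otimes\OR_{V/B},\qquad d=\gamma\otimes\eps .
\]

\paragraph{B. The complex setup.}
The complexified flats stratify $V_\CC$: a stratum is a flat with all smaller flats removed. Call this stratification $\Sc_\CC$. Let $D^b(V_\CC,\Sc_\CC)$ be the derived category of complexes constructible with respect to it, and let $\Perv(V_\CC,\Sc_\CC)$ be the subcategory of perverse sheaves. We normalize perversity so that $\ul\k_{V_\CC}[n]$ is perverse. Let $i:V\to V_\CC$ be the embedding. The following facts from \cite{KS} underlie the definition of the hyperbolic sheaf of $\Fc\in\Perv(V_\CC,\Sc_\CC)$.

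\begin{itemize}
\item[(H1)] The complex $\Ec(\Fc)=i^!\Fc$ is a cellular sheaf in degree $0$ \cite[Prop.~4.9(a)]{KS}. Its stalks $E_B=E_B(\Fc)$ are the \emph{hyperbolic stalks}, and its generalization maps are denoted $\gamma_{BC}$.
\item[(H2)] There are natural isomorphisms $E_B(\DD\Fc)\simeq E_B(\Fc)^*$ \cite[Prop.~4.6]{KS}. The maps $\delta_{CB}:E_C\to E_B$, $B\leq C$, are defined as the transposes of the generalization maps of $\Ec(\DD\Fc)$.
\item[(H3)] The functor $\Fc\mapsto(E_B,\gamma,\delta)$ is fully faithful, by the main theorem of \cite{KS}. We use only that $\Ec(\Fc)=0$ implies $\Fc=0$.
\end{itemize}

\paragraph{C. The transform and the small dual cones.}
Let $W$ be a real vector space. Let $p_1,p_2$ be the projections of $W\times W^*$ to its factors, and put $P=\{(x,f):f(x)\geq0\}$. A complex on $W$ is \emph{conic} if its cohomology sheaves are locally constant on $\RR_{>0}$-orbits. The Fourier--Sato transform of such a complex is
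\[
\FS(\Gc)=Rp_{2!}\bigl(\ul\k_P\otimes p_1^*\Gc\bigr).
\]
For $W=V_\CC$ we identify $W^*$ with $V_\CC^*$ by the pairing $\Re f(x)$, and set
\[
\Fc^\vee=\FS(\Fc)[n].
\]

The \emph{dual arrangement} $\Hc^\vee$ in $V^*$ is formed by the hyperplanes $l^\perp$, where $l$ is a one-dimensional flat of $\Hc$. Let $\Sc_\CC^\vee$ be the associated stratification of $V_\CC^*$. The closure of a face of $\Hc$ contains no line, so it is generated by its edges, and each edge is half of a one-dimensional flat. Hence every flat $L$ of $\Hc$ is a sum of one-dimensional flats, and $L^\perp$ is a flat of $\Hc^\vee$. In particular $\{0\}$ is a flat of $\Hc^\vee$, so (H1)--(H3) apply to $\Hc^\vee$. We write $i$ also for the embedding $V^*\to V_\CC^*$.

The \emph{small dual cone} of a face $A^\vee$ of $\Hc^\vee$ is
\[
V(A^\vee)=\bigl\{x\in V:\ g(x)\geq0\text{ for all $g$ in all chambers }C^\vee\geq A^\vee\bigr\}.
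\]
It is closed, and $V(A_1^\vee)\subset V(A_2^\vee)$ when $A_1^\vee\leq A_2^\vee$.

\paragraph{D. The statement.}
Given $\Fc\in\Perv(V_\CC,\Sc_\CC)$ with hyperbolic sheaf $(E_B,\gamma,\delta)$, put
\[
\Vc^p_{A^\vee}=(\Vc^\dagger_{A^\vee})^{-p}=\bigoplus_{\dim B=p,\ B\subset V(A^\vee)}E_B\otimes\OR_{V/B}.
\]
With the differential $\gamma\otimes\eps$ these spaces form a complex $\Vc_{A^\vee}$ in degrees $\geq0$. With the differential $\delta\otimes\eps$ they form a complex $\Vc^\dagger_{A^\vee}$ in degrees $\leq0$.

\begin{thm}[Finkelberg--Kapranov--Schechtman]\label{thm:main}
The complex $\Fc^\vee$ belongs to $\Perv(V_\CC^*,\Sc_\CC^\vee)$. Its hyperbolic sheaf $(E^\vee_{A^\vee},\gamma^\vee,\delta^\vee)$ is described as follows.
\begin{itemize}
\item[(a)] $\Vc_{A^\vee}$ is exact in nonzero degrees, and $H^0(\Vc_{A^\vee})\simeq E^\vee_{A^\vee}$.
\item[(a$'$)] $\Vc^\dagger_{A^\vee}$ is exact in nonzero degrees, and $H^0(\Vc^\dagger_{A^\vee})\simeq E^\vee_{A^\vee}$.
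\item[(b)] For $A_1^\vee\leq A_2^\vee$, the isomorphisms in (a) identify $\delta^\vee:E^\vee_{A_2^\vee}\to E^\vee_{A_1^\vee}$ with the map induced by the projection $\Vc_{A_2^\vee}\to\Vc_{A_1^\vee}$.
\item[(b$'$)] For $A_1^\vee\leq A_2^\vee$, the isomorphisms in (a$'$) identify $\gamma^\vee:E^\vee_{A_1^\vee}\to E^\vee_{A_2^\vee}$ with the map induced by the inclusion $\Vc^\dagger_{A_1^\vee}\to\Vc^\dagger_{A_2^\vee}$.
\end{itemize}
\end{thm}

The shift in the definition of $\Fc^\vee$ is printed as $[-n]$ in \cite{FKS}. It must be read as $[n]$, since $\FS(\ul\k_{\{0\}})=\ul\k_{V_\CC^*}$.

\section{The transform of a cellular sheaf}

\paragraph{A. Open dual cones.}
For a face $B$ of $\Hc$ put
\[
\Omega_B=\bigl\{f\in V^*:\ f>0\text{ on }\ol B\setminus\{0\}\bigr\}.
\]
Thus $\Omega_{\{0\}}=V^*$, and $\Omega_C\subset\Omega_B$ for $B\leq C$. Since $\ol B$ contains no line, $\Omega_B$ is a nonempty open convex cone, with closure $\ol\Omega_B=\{f:f|_B\geq0\}$. It is a union of faces of $\Hc^\vee$, being defined by positivity on the edges of $\ol B$.

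\begin{lem}\label{lem:cones}
We have $A^\vee\subset\Omega_B$ if and only if $B\subset V(A^\vee)$.
\end{lem}

\noindent{\sl Proof:}
The second condition says that every chamber $C^\vee\geq A^\vee$ lies in $\ol\Omega_B$. If $A^\vee\subset\Omega_B$, then each such chamber meets the open set $\Omega_B$ and so lies in it. Conversely, the closures of these chambers cover a neighborhood of $A^\vee$. If they lie in $\ol\Omega_B$, then $A^\vee$ lies in the interior of $\ol\Omega_B$, which is $\Omega_B$. \qed

\paragraph{B. The case of one face.}
Consider two contravariant triangulated functors from conic complexes on $V$ to complexes on $V^*$:
\[
T(\Gc)=\DD\bigl(\FS(\Gc)[n]\bigr),\qquad
T_0(\Gc)=\DD\bigl(Rp_{2!}p_1^*\Gc[n]\bigr)=R\Gamma_c(V,\Gc)^*\otimes\OR_V\otimes\ul\k_{V^*}.
\]
Restriction from $V\times V^*$ to $P$ gives a morphism $\rho:Rp_{2!}p_1^*\Gc\to\FS(\Gc)$. Its dual is a natural transformation $T\to T_0$.

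\begin{lem}\label{lem:cell}
If $\dim B=p$, then $T(\ul\k_B)\to T_0(\ul\k_B)$ is the inclusion $\ul\k_{\Omega_B}\to\ul\k_{V^*}$ tensored with $\OR_{V/B}^*[p]$.
\end{lem}

\noindent{\sl Proof:}
By base change, the stalk of $\rho$ at $f\in V^*$ is the restriction map
\[
R\Gamma_c(B,\k)\lra R\Gamma_c(B\cap\{f\geq0\},\k).
\]
For $f\in\ol\Omega_B$ it is the identity. For $f\notin\ol\Omega_B$, the set $B'=B\cap\{f<0\}$ is nonempty, convex and open in $B$. Then $R\Gamma_c(B',\k)\to R\Gamma_c(B,\k)$ is an isomorphism, so the target of the restriction map vanishes. Therefore $\rho$ is the restriction $\ul\k_{V^*}\to\ul\k_{\ol\Omega_B}$ tensored with $\OR_B[-p]$.

Let $j:\Omega_B\to V^*$ be the embedding. Since $\Omega_B$ meets every ball in a convex set, $\ul\k_{\ol\Omega_B}=Rj_*j^*\ul\k_{V^*}$, and the restriction is the adjunction map. Its Verdier dual is the adjunction map $j_!j^!\omega\to\omega$, where $\omega=\OR_V\otimes\ul\k_{V^*}[n]$ is the dualizing complex. Restoring the factor $\OR_B[-p]$ and the shift $[n]$ gives the claim. \qed

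\paragraph{C. The real result.}
Let $\Gc$ be a cellular sheaf on $V$. Inside the constant complex of sheaves $C^\bullet(\Gc)^*\otimes\ul\k_{V^*}$ consider the subsheaves
\[
\Rc^{-p}(\Gc)=\bigoplus_{\dim B=p}\bigl(\Gc_B\otimes\OR_{V/B}\bigr)^*\otimes\ul\k_{\Omega_B}.
\]
They form a subcomplex $\Rc(\Gc)$, because $\Omega_C\subset\Omega_B$ for $B\leq C$. Lemma~\ref{lem:cones} gives the following description of it.
\begin{equation}\label{eq:stalks}
\parbox{0.84\textwidth}{The stalk of $\Rc(\Gc)$ at $A^\vee$ is the subcomplex of $C^\bullet(\Gc)^*$ formed by the summands with $B\subset V(A^\vee)$. The generalization maps are the inclusions of these subcomplexes.}
\end{equation}

\begin{prop}\label{prop:real}
For all $m$ there are isomorphisms of sheaves $\ul H^m(T(\Gc))\simeq\ul H^m(\Rc(\Gc))$, natural in $\Gc$.
\end{prop}

\noindent{\sl Proof:}
Apply $T$ to the finite filtration \eqref{eq:gr}. We get a spectral sequence of sheaves
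\[
E_1^{-p,q}=\ul H^{q-p}\bigl(T(\gr^p\Gc)\bigr)\ \Longrightarrow\ \ul H^{q-p}(T(\Gc)),
\]
which maps to the analogous spectral sequence for $T_0$. By Lemma~\ref{lem:cell}, both first pages are concentrated in the row $q=0$. For $T_0$ this row is the complex $C^\bullet(\Gc)^*\otimes\ul\k_{V^*}$, by the definition of $C^\bullet(\Gc)$. By the same lemma, the row for $T$ maps into it injectively, with image $\Rc(\Gc)$. So the row for $T$, with its differential, is $\Rc(\Gc)$. A spectral sequence with one row degenerates at $E_2$, and the claim follows. \qed

\section{The transform of a perverse sheaf}

\paragraph{A. Generalities on conic sheaves.}
We use the following facts from \cite{KaSc}. In (S2) and (S3), $\Gc$ is a conic complex on a real vector space $W$.
\begin{itemize}
\item[(S1)] If $\tau$ is the projection of a real vector bundle and $s$ is its zero section, then $R\tau_!\simeq s^!$ on complexes that are conic along the fibers (Prop.~3.7.5).
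\item[(S2)] $Rp_{2*}\,\ul{R\Gamma}_P\,p_1^*\Gc\simeq\FS(a^*\Gc)$, where $a(x)=-x$ (Thm.~3.7.7).
\item[(S3)] The microsupport $\MS(\FS(\Gc))$ is the image of $\MS(\Gc)\subset W\times W^*$ under $(x,\xi)\mapsto(-\xi,x)$ (Thm.~5.5.5, in our sign convention).
\item[(S4)] A complex on $V_\CC$ has locally constant cohomology on the strata of $\Sc_\CC$ if and only if its microsupport lies in the union of the $L_\CC\times L_\CC^\perp$ over the flats $L$ (Prop.~8.4.1, applied to the $\mu$-stratification $\Sc_\CC$).
\end{itemize}

\begin{prop}\label{prop:formal}
For $\Fc\in D^b(V_\CC,\Sc_\CC)$ we have:
\begin{itemize}
\item[(a)] $\Fc^\vee\in D^b(V_\CC^*,\Sc_\CC^\vee)$;
\item[(b)] $\DD(\Fc^\vee)\simeq(\DD\Fc)^\vee$;
\item[(c)] $i^*\Fc^\vee\simeq\FS(i^!\Fc)[n]$.
\end{itemize}
\end{prop}

\noindent{\sl Proof:}
(a) By (S3) and (S4), $\MS(\Fc^\vee)$ lies in the union of the $L_\CC^\perp\times L_\CC$. Each $L^\perp$ is a flat of $\Hc^\vee$, so (S4) for $\Hc^\vee$ gives local constancy on the strata. The stalks are finite-dimensional, being the compactly supported cohomology of semialgebraic sets with semialgebraically constructible coefficients.

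(b) On $V_\CC\times V_\CC^*$ we have $p_1^!=p_1^*[2n]$. So by (S2),
\[
\DD(\Fc^\vee)\simeq Rp_{2*}\,\ul{R\Gamma}_P\,p_1^!\,\DD\Fc\,[-n]\simeq(a^*\DD\Fc)^\vee .
\]
It remains to remove $a^*$. The rotations $z\mapsto e^{\sqrt{-1}\,\theta}z$ preserve the strata. Hence the pullback of $\DD\Fc$ under the resulting map $\RR\times V_\CC\to V_\CC$ has locally constant cohomology along $\RR$, and so is a pullback under the projection to $V_\CC$ \cite[Prop.~2.7.8]{KaSc}. Restricting to $\theta=0$ and $\theta=\pi$ gives $a^*\DD\Fc\simeq\DD\Fc$.

(c) Regard the real part map $\tau:V_\CC\to V$ as a vector bundle with zero section $i$. For a real form $f$ we have $\Re f(z)=f(\tau z)$. Base change and the projection formula therefore give $i^*\FS(\Fc)\simeq\FS(R\tau_!\Fc)$. A point $x+\sqrt{-1}\,y$ lies in $H_\CC$ exactly when $x,y\in H$, so multiplying $y$ by a positive number preserves the strata. Thus $\Fc$ is conic along the fibers of $\tau$, and $R\tau_!\Fc\simeq i^!\Fc$ by (S1). \qed

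\paragraph{B. Proof of Theorem \ref{thm:main}.}
By Proposition~\ref{prop:formal}(c),
\[
i^!\,\DD(\Fc^\vee)\simeq\DD(i^*\Fc^\vee)\simeq T(\Ec(\Fc)).
\]
Apply Proposition~\ref{prop:real}. Then do the same for $\DD\Fc$, noting that $\DD((\DD\Fc)^\vee)\simeq\Fc^\vee$ by Proposition~\ref{prop:formal}(b). For all $m$ we obtain
\begin{align}
\ul H^m\bigl(i^!\,\DD(\Fc^\vee)\bigr)&\simeq\ul H^m\bigl(\Rc(\Ec(\Fc))\bigr),\label{eq:one}\\
\ul H^m\bigl(i^!\,\Fc^\vee\bigr)&\simeq\ul H^m\bigl(\Rc(\Ec(\DD\Fc))\bigr).\label{eq:two}
\end{align}

\smallskip
\noindent{\sl Perversity and exactness.}
By (H1), the functor $i^!$ on $D^b(V_\CC^*,\Sc_\CC^\vee)$ is exact from the perverse $t$-structure to the standard one. So $\ul H^m(i^!\Kc)\simeq\Ec({}^pH^m\Kc)$ for any $\Kc$ in this category. The complexes $\Rc$ live in degrees $\leq0$. By \eqref{eq:one}, \eqref{eq:two} and (H3), neither $\Fc^\vee$ nor its Verdier dual has perverse cohomology in positive degrees. Hence $\Fc^\vee$ is perverse. Now (H1) shows that \eqref{eq:one} and \eqref{eq:two} vanish for $m\neq0$. In other words,
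\[
\Rc(\Ec(\Fc))\ \text{resolves}\ \Ec(\DD(\Fc^\vee)),\qquad
\Rc(\Ec(\DD\Fc))\ \text{resolves}\ \Ec(\Fc^\vee).
\]

\smallskip
\noindent{\sl Parts (a) and (b).}
By \eqref{eq:stalks}, the first resolution has stalks $(\Vc_{A^\vee})^*$, and its generalization maps are the transposes of the projections $\Vc_{A_2^\vee}\to\Vc_{A_1^\vee}$. By (H2), the sheaf it resolves has stalks $(E^\vee_{A^\vee})^*$ and generalization maps $(\delta^\vee)^*$. Transposing gives (a) and (b).

\smallskip
\noindent{\sl Parts (a$'$) and (b$'$).}
By (H2), the complex $C^\bullet(\Ec(\DD\Fc))^*$ has terms $E_B\otimes\OR_{V/B}$ and differential $\delta\otimes\eps$. So by \eqref{eq:stalks} the second resolution has stalks $\Vc^\dagger_{A^\vee}$, with the inclusions as generalization maps. The sheaf it resolves has stalks $E^\vee_{A^\vee}$ and generalization maps $\gamma^\vee$. This gives (a$'$) and (b$'$). \qed

\begin{ex}
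Let $V=\RR$, with faces $0,+,-$, and trivialize the orientation lines. The second resolution is the exact sequence of sheaves on $V^*$
\[
0\to\bigl(E_+\otimes\ul\k_{\{f>0\}}\bigr)\oplus\bigl(E_-\otimes\ul\k_{\{f<0\}}\bigr)\lra E_0\otimes\ul\k_{V^*}\lra\Ec(\Fc^\vee)\to0 .
\]
Thus $E_0^\vee=E_0$ and $E_\pm^\vee=E_0/\delta(E_\pm)$, and the maps $\gamma^\vee$ are the quotient maps.
\end{ex}

\begin{rems}
(a) By Lemma~\ref{lem:cones}, the faces entering $\Vc_{A^\vee}$ are those for which a form $f\in A^\vee$ is positive on $\ol B\setminus\{0\}$. The condition $f|_B>0$ in \cite[Remarks~4.16]{FKS} should be understood in this sense. For the coordinate arrangement in $\RR^2$ and $f=x_1$, the form is positive on the open first quadrant, but $V(A^\vee)$ is only the half-axis $\{x_1\geq0,\ x_2=0\}$.

(b) Parts (a$'$) and (b$'$) hold in a global form: the whole sheaf $\Ec(\Fc^\vee)$ has a resolution by the sheaves $E_B\otimes\OR_{V/B}\otimes\ul\k_{\Omega_B}$, placed in degrees $-\dim B$, with differential $\delta\otimes\eps$.
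\end{rems}

\end{document}
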